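\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\udim}{\operatorname{\overline{dim}}}
\newcommand{\step}[1]{\par\smallskip\textsc{#1}}

\title{A counting approach to $p$-variation\\ and to the dimension of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous real-valued path codes a real tree. Picard proved that the
variation index of the path is equal to the upper box dimension of this tree,
and to three other exponents defined from its length measure and its trimmed
subtrees. We give a short proof of all these equalities, in which each exponent
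is compared with the largest number of $a$-separated points of the tree. The
proof needs neither a disintegration of the length measure nor extremal
subdivisions of the time interval. Paths with jumps are also covered.
\end{abstract}

\noindent\emph{AMS subject classifications.} 26A45, 28A80, 60G17.\\
\emph{Key words and phrases.} Variations of paths, real trees, box dimension,
trimming.

\section{Introduction}

Let $\omega:[0,1]\to\R$ be a nonconstant continuous path. Its roughness is
measured by the $p$-variations and by the variation index,
\[
V_p(\omega):=\sup_{(t_i)}\sum_i|\omega(t_i)-\omega(t_{i-1})|^p,\qquad
\mathcal V(\omega):=\inf\{p\ge1;\ V_p(\omega)<\infty\},
\]
where $(t_i)$ ranges over the finite subdivisions of $[0,1]$. The path also codes
a compact real tree $\T$, whose branches correspond to its excursions. The main
theorem of Picard \cite[Theorem 3.1]{picard} states that $\mathcal V(\omega)$ can
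be read on $\T$ in four ways:
\begin{equation}\label{announce}
\mathcal V(\omega)=\mathcal H(\T)
=\limsup_{a\downarrow0}\frac{\log L^a}{\log(1/a)}+1
=\limsup_{a\downarrow0}\frac{\log N^a}{\log(1/a)}\vee1
=\udim\T .
\end{equation}
Here $\mathcal H(\T)$ is an integrability exponent of the height of branches,
$L^a$ and $N^a$ are the length and the number of leaves of the tree trimmed by
$a$, and $\udim$ is the upper box dimension. Our purpose is to obtain
(\ref{announce}) by elementary counting. The quantity to which everything is
compared is the largest number $P(a)$ of points of $\T$ with mutual distances at
least $a$; its growth exponent is $\udim\T$.

In Section \ref{trees}, we recall the definitions and prove that
\[
P(4a)-1\le\frac{L^a}{a}\le\sum_{k\ge1}N^{ka}\le P(a)
\]
(Proposition \ref{chain}). The sum counts the points of the tree whose height is
a positive multiple of $a$. Going down by $a$ from these points covers the
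trimmed tree, and going up by $a$ produces an $a$-separated set. The path plays
no role in this part.

In Section \ref{variation}, we check that no subdivision has more than $2P(a)$
increments of size at least $a$. Together with an easy converse, this gives
\[
(a/2)^p\bigl(P(a)-1\bigr)\le V_p(\omega)
\le2p\int_0^{\max\omega-\min\omega}b^{p-1}P(b)\,db
\]
(Proposition \ref{increments}). The geometry of trees plays no role in this
part, which is by itself a proof of $\mathcal V(\omega)=\udim\T$. The whole of
(\ref{announce}) is then read off from these two displays (Theorem \ref{main}),
and is extended to c\`adl\`ag paths (Theorem \ref{jumps}). No result of
\cite{picard} is used; the integration theory developed there is not considered.

\begin{remark}
The proof in \cite{picard} relies on a disintegration of the length measure
along the leaves of the trimmed trees, on the exact formula
$L^a=\int_a^\infty N^b\,db$, and on a bound of the increments of $\omega$ by
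integrals along arcs, which are added up by controlling how often the path runs
through each point. Gr\"oger and Troscheit \cite[Section 3]{gt} gave a direct
proof of the equality of the two extreme terms of (\ref{announce}), for paths
defined on the circle. To bound $V_p(\omega)$, they construct subdivisions which
are optimal among those of a given size, show by an exchange argument that these
subdivisions zigzag (their Lemma 3.2), and then observe that the peaks are
separated in the tree. All of these preparations are avoided here. Let us also
mention the work of Perez \cite{perez}, who relates trimmed trees to persistence
barcodes and studies the box dimension of trees coded by functions on more
general spaces.
\end{remark}

\begin{remark}
Several ideas below are borrowed. The use of packings and the separation of
peaks come from \cite{gt}; what we add is that the separation holds for every
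subdivision. Separating points placed above the leaves of a trimmed tree, and
writing the integral of a power of the height in terms of $L^a$, are steps of the
proof in \cite{picard}. Our middle inequality is a Riemann sum version of
Picard's formula for $L^a$, but it is obtained directly from a covering. Related
estimates of covering numbers of trees, by counting subtrees or by means of the
length, appear in \cite[Section 5.1]{dlg} and \cite{ew}.
\end{remark}

\section{Trees and separated sets}\label{trees}

We first set out the objects which appear in (\ref{announce}), and then compare
those which depend only on the tree.

\subsection{Definitions}

For $0\le s\le t\le1$, put
\begin{equation}\label{delta}
\delta(s,t)=\delta(t,s):=
\Bigl(\omega(s)-\min_{[s,t]}\omega\Bigr)+\Bigl(\omega(t)-\min_{[s,t]}\omega\Bigr).
\end{equation}
It is classical \cite[Theorem 2.1]{dlg} that $\delta$ is a semi-distance, and that
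the quotient $(\T,\delta)$ of $[0,1]$ is a compact real tree: two points
$\tau,\sigma$ are joined by a unique arc $[\tau,\sigma]$, which is isometric to an
interval. (This is usually stated for nonnegative paths which start and end at
$0$. One reduces to that case by prolonging $\omega-\min\omega$ monotonically
down to $0$ on both sides, which adds no point to the quotient.) We write $\pi$
for the projection on $\T$. The root $O$ is the projection of a time at which
$\omega$ is minimal, so the largest distance to the root is
$\|\omega\|:=\max\omega-\min\omega>0$.

If $\tau\in[O,\sigma]$, we call $\tau$ an ancestor of $\sigma$, and $\sigma$ a
descendant of $\tau$. Any two points $x,y$ have a last common ancestor, which
lies on $[x,y]$. A leaf is a point with no descendant but itself. The length
measure $\lambda$ is the Borel measure which gives to each arc its length and
gives no mass to the set of leaves (see \cite{epw}).

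The height of a point, the trimmed tree and its length are, for $a>0$,
\[
h(\tau):=\max\{\delta(\tau,x);\ x\text{ a descendant of }\tau\},\qquad
\T^a:=\{h\ge a\},\qquad L^a:=\lambda(\T^a).
\]
Since the ancestor relation is closed and $\T$ is compact, the maximum is attained
and $\T^a$ is closed. We let $N^a$ be the number of leaves of $\T^a$, and
\[
\mathcal H(\T):=\inf\Bigl\{p\ge1;\ \int_\T h^{p-1}\,d\lambda<\infty\Bigr\},
\]
with $\inf\varnothing=\infty$ throughout.

Call a \emph{highest arc} of $\tau$ an arc from $\tau$ to a descendant at distance
$h(\tau)$. If $\sigma$ is a descendant of $\tau$, then so are all the descendants
of $\sigma$; hence
\begin{equation}\label{height}
h(\sigma)\le h(\tau)-\delta(\tau,\sigma),\qquad
\text{with equality if $\sigma$ is on a highest arc of $\tau$.}
\end{equation}
Thus $h$ is strictly decreasing along arcs issued from the root, and takes all
the values of $[0,h(\tau)]$ on a highest arc of $\tau$. It follows that the leaves
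of $\T^a$ are exactly the points of height $a$. Both $N^a$ and $L^a$ vanish for
$a>\|\omega\|$.

Finally, a family of points is $a$-separated if its mutual distances are at least
$a$, and $P(a)$ is the largest size of such a family in $\T$. If $\mathcal N(a)$
is the least number of balls of radius $a$ covering $\T$, then
$\mathcal N(a)\le P(a)\le\mathcal N(a/3)<\infty$. The upper box dimension is
therefore
\begin{equation}\label{dim}
\udim\T:=\limsup_{a\downarrow0}\frac{\log\mathcal N(a)}{\log(1/a)}
=\limsup_{a\downarrow0}\frac{\log P(a)}{\log(1/a)} .
\end{equation}
As $\T$ contains an arc of length $\|\omega\|$, we have $P(a)\ge\|\omega\|/a$ and
$\udim\T\ge1$.

\subsection{Counting points on the tree}

\begin{proposition}\label{chain}
For every $a>0$,
\begin{equation}\label{sandwich}
P(4a)-1\le\frac{L^a}{a}\le\sum_{k\ge1}N^{ka}\le P(a).
\end{equation}
\end{proposition}

\begin{proof}
The sum is the cardinality of $Z:=\{\sigma\in\T;\ h(\sigma)\in\{a,2a,3a,\dots\}\}$.

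\step{First inequality.} The open balls of radius $2a$ centered at the points of
a $4a$-separated family are disjoint, so at most one of them contains the root.
In each of the others, the ancestors of the center whose distance to it is in
$[a,2a)$ form an arc of length $a$, contained in $\T^a$.

\step{Second inequality.} Let $\tau\in\T^a$, and write $ka\le h(\tau)<(k+1)a$ with
$k\ge1$. By (\ref{height}), a highest arc of $\tau$ contains a point of height
$ka$, at distance less than $a$ from $\tau$. Hence $\T^a$ is covered by the arcs
$\{\tau\in[O,\sigma];\ \delta(\tau,\sigma)<a\}$, $\sigma\in Z$, each of length at
most $a$.

\step{Third inequality.} For $\sigma\in Z$, let $x_\sigma$ be the point at
distance $a$ from $\sigma$ on a highest arc of $\sigma$. The half-open arcs
$(\sigma,x_\sigma]$ are disjoint: if $\tau\in(\sigma,x_\sigma]$, then by
(\ref{height}), $\sigma$ is the unique ancestor of $\tau$ whose height is the
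smallest multiple of $a$ strictly greater than $h(\tau)$. If
$\delta(x_\sigma,x_{\sigma'})<a$, the last common ancestor of $x_\sigma$ and
$x_{\sigma'}$ is at distance less than $a$ from both, so it belongs to
$(\sigma,x_\sigma]$ and to $(\sigma',x_{\sigma'}]$, and $\sigma=\sigma'$. Thus
$(x_\sigma;\ \sigma\in Z)$ is $a$-separated.
\end{proof}

\section{$p$-variation and separated sets}\label{variation}

We now bring in the path, which is continuous until Section \ref{cadlag}.

\subsection{Equality of the five exponents}

\begin{proposition}\label{increments}
For every $p\ge1$ and $a>0$,
\begin{equation}\label{vp}
(a/2)^p\bigl(P(a)-1\bigr)\le V_p(\omega)\le2p\int_0^{\|\omega\|}b^{p-1}P(b)\,db .
\end{equation}
\end{proposition}

\begin{proof}
Let $t_1<\dots<t_n$ be times whose projections are $a$-separated. By
(\ref{delta}), $\delta(t_i,t_{i+1})$ is the sum of the sizes of two increments of
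$\omega$ within $[t_i,t_{i+1}]$, and one of them is at least $a/2$. Hence
$V_p(\omega)\ge(n-1)(a/2)^p$.

Now take any subdivision $(t_i)$, and put $\Delta_i:=\omega(t_i)-\omega(t_{i-1})$.
If $i<j$, then $t_{j-1}\in[t_i,t_j]$ and $t_i\in[t_{i-1},t_{j-1}]$, so (\ref{delta})
gives
\[
\delta(t_i,t_j)\ge\Delta_j,\qquad \delta(t_{i-1},t_{j-1})\ge-\Delta_i .
\]
For $b>0$, the points $\pi(t_i)$ with $\Delta_i\ge b$ are therefore $b$-separated,
and so are the points $\pi(t_{i-1})$ with $\Delta_i\le-b$. Consequently,
\[
\sum_i|\Delta_i|^p=p\int_0^{\|\omega\|}b^{p-1}\,\#\{i;\ |\Delta_i|\ge b\}\,db
\le2p\int_0^{\|\omega\|}b^{p-1}P(b)\,db .\qedhere
\]
\end{proof}

\begin{theorem}[Picard]\label{main}
For any nonconstant continuous path $\omega:[0,1]\to\R$, one has in $[1,\infty]$
\[
\mathcal V(\omega)=\mathcal H(\T)
=\limsup_{a\downarrow0}\frac{\log L^a}{\log(1/a)}+1
=\limsup_{a\downarrow0}\frac{\log N^a}{\log(1/a)}\vee1
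=\udim\T .
\]
\end{theorem}

\begin{proof}
Put $d:=\udim\T\ge1$; we identify each of the other terms with $d$. Since $P$ is
finite and nonincreasing, (\ref{dim}) shows that
\begin{equation}\label{crit}
P(a)=O(a^{-p})\ \Longrightarrow\ p\ge d,\qquad\quad
p>d\ \Longrightarrow\ \int_0^{\|\omega\|}a^{p-1}P(a)\,da<\infty,
\end{equation}
where $O(\cdot)$ refers to $a\downarrow0$.

\step{The variation.} By (\ref{vp}) and (\ref{crit}), $V_p(\omega)$ is infinite
for $1\le p<d$ and finite for $p>d$.

\step{The length.} By (\ref{sandwich}), $P(4a)-1\le L^a/a\le P(a)$. As
$P(a)\to\infty$, the growth exponent of $L^a/a$ is $d$.

\step{The height.} If $\int h^{p-1}d\lambda<\infty$, then $L^a=O(a^{1-p})$ by
Markov's inequality, so $p\ge d$ by the previous step. If $p>d$, then
\[
\int_\T h^{p-1}\,d\lambda=(p-1)\int_0^{\|\omega\|}a^{p-2}L^a\,da
\le(p-1)\int_0^{\|\omega\|}a^{p-1}P(a)\,da<\infty .
\]

\step{The leaves.} Since $N^a\le P(a)$ and $d\ge1$, the fourth term is at most
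$d$. Let $p$ be greater than this term, so that $p>1$ and $N^a=O(a^{-p})$. As
$N^a\le P(a)$, and $N^a=0$ for $a>\|\omega\|$, there is a constant $C$ such that
$N^a\le Ca^{-p}$ for all $a>0$. Then (\ref{sandwich}) yields
$P(4a)\le1+Ca^{-p}\sum_{k\ge1}k^{-p}$, and $p\ge d$ by (\ref{crit}).
\end{proof}

\begin{remark}
Since (\ref{sandwich}) holds at each scale, it gives slightly more. The lower box
dimension of $\T$ is $1+\liminf_{a\downarrow0}\log L^a/\log(1/a)$. Moreover, for
each $p>1$, including the critical exponent, the three estimates
$P(a)=O(a^{-p})$, $N^a=O(a^{-p})$ and $L^a=O(a^{1-p})$ are equivalent.
\end{remark}

\subsection{C\`adl\`ag paths}\label{cadlag}

Let $\omega$ be a nonconstant c\`adl\`ag path, with $\omega(0-):=\omega(0)$. Its
completed graph is the set of pairs $(t,x)$ with $x$ between $\omega(t-)$ and
$\omega(t)$; it is ordered by time and, at a jump, from $\omega(t-)$ towards
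$\omega(t)$. This set has a continuous nondecreasing parametrization by $[0,1]$
(see \cite[Chapter 12]{whitt}), the space component of which is a continuous path
$\omega'$. By definition, the tree of $\omega$ is the tree of $\omega'$. For
completeness, we also prove the corresponding extension
\cite[Theorem 3.10]{picard}.

\begin{theorem}\label{jumps}
For every $p\ge1$, one has $V_p(\omega')=V_p(\omega)$. Hence Theorem \ref{main}
holds for nonconstant c\`adl\`ag paths.
\end{theorem}

\begin{proof}
The graph of $\omega$ is an ordered subset of the completed graph, so
$V_p(\omega)\le V_p(\omega')$. Conversely, let $(t_i,x_i)$ be a finite
nondecreasing sequence in the completed graph. Write
$x_i=(1-c_i)\omega(t_i-)+c_i\omega(t_i)$ with $0\le c_i\le1$, taking $c_i=1$ if
there is no jump at $t_i$. For $0<u<1$, let $x_i(u)$ be $\omega(t_i)$ if $u\le c_i$,
and $\omega(t_i-)$ otherwise. The sequence $(t_i,x_i(u))$ is still nondecreasing,
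because $c_{i-1}\le c_i$ whenever $t_{i-1}=t_i$. Approximating each left limit
$\omega(t_i-)$ by $\omega(t_i-\varepsilon)$, we get
$\sum_i|x_i(u)-x_{i-1}(u)|^p\le V_p(\omega)$. Since $x_i=\int_0^1x_i(u)\,du$,
Jensen's inequality gives $\sum_i|x_i-x_{i-1}|^p\le V_p(\omega)$.
\end{proof}

\end{document}
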